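\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,xspace,amssymb,mathrsfs}

\title{Exact embeddings of large categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{{\ensuremath{\mathscr{A}}}\xspace}
\newcommand{\B}{{\ensuremath{\mathscr{B}}}\xspace}
\newcommand{\C}{{\ensuremath{\mathscr{C}}}\xspace}
\newcommand{\D}{{\ensuremath{\mathscr{D}}}\xspace}
\newcommand{\G}{{\ensuremath{\mathscr{G}}}\xspace}
\newcommand{\K}{{\ensuremath{\mathscr{K}}}\xspace}
\newcommand{\PK}{\ensuremath{\mathscr{P\!K}}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Set}{\textnormal{\bf Set}\xspace}
\newcommand{\Ab}{\textnormal{\bf Ab}\xspace}
\newcommand{\Top}{\textnormal{\bf Top}\xspace}
\newcommand{\op}{\ensuremath{^{\textnormal{op}}}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
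\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preremark}[theorem]{Remark}
\newtheorem{prexample}[theorem]{Example}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newenvironment{example}{\begin{prexample}\rm}{\end{prexample}}
\newcommand{\proof}{\noindent{\sc Proof:}\xspace}
\def\endproof{{\parfillskip=0pt\hfill$\Box$\vskip 10pt}}

\begin{document}

\maketitle

\begin{abstract}
By the theorem of Freyd and Mitchell, a small abelian category has a full exact embedding into a category of modules. A large abelian category with such an embedding must be well-powered, and its groups $\Ext^1$ must be small. We prove that these two conditions are sufficient if and only if the measurable cardinals do not form a proper class; the ring may then be taken to be free on two generators. We apply this to small presheaves and to condensed abelian groups, and show that the non-additive analogue is false.
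\end{abstract}

One of the basic facts about a small abelian category is the theorem of Freyd and Mitchell \cite{Freyd-book,Mitchell}: it admits a full exact embedding into the modules over a ring, and so into a category of additive presheaves with small domain. The proof takes place in a category of functors defined on the given category, and smallness is needed from the outset. For a large category the usual remedy is to embed its small subcategories one at a time, each with its own ring. This is enough for diagram chasing, but gives no representation of the category as a whole.

When \K is large, the standard substitute for the category of all presheaves on \K is the category \PK of small ones. Day and Lack \cite{DL} showed that \PK inherits limits from \K, and determined when it is monoidal closed; their study was continued in \cite{AR-nice,CL}. But \PK need not itself be a presheaf category with small domain. Indeed we shall see that in the case of \Set-valued presheaves it is not even a topos, unless \K is essentially small. So the question remains whether a large category, such as \K or \PK, can be placed inside a presheaf category with small domain, in a way which respects its exactness. In this paper we answer the question for abelian categories.

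There are two evident obstructions. An abelian category with a full exact embedding into a module category is well-powered, and for any two of its objects the extensions of one by the other form only a set. Our main result, Theorem~\ref{thm:main}, says that there are no further obstructions, provided that the measurable cardinals do not form a proper class. The embedding can then be taken to land in the category of abelian groups equipped with two endomorphisms. The proviso holds in the constructible universe, and in the smallest uncountable Grothendieck universe. It cannot be weakened, since it follows from the conclusion.

The theorem makes no assumption about generators, or about the existence of infinite limits or colimits. It applies for instance to the opposite of any Grothendieck category, and to the category of condensed abelian groups, which has no generator.

The closest earlier results are of two kinds. Freyd \cite{Freyd-concrete} showed that a well-powered abelian category has a {\em faithful} exact functor to \Ab; Section~\ref{sect:extend} is in the same spirit. On the other hand Hedrl\'\i n and Ku\v cera showed, under the same hypothesis on measurable cardinals, that every concrete category has a {\em full} embedding into graphs; see \cite{PT}. That embedding takes no account of additive structure or of exactness. The connection with measurable cardinals goes back to Isbell's work \cite{Isbell} on dense subcategories of $\Set\op$, and was made for vector spaces in \cite{ABCPR}; Proposition~\ref{prop:duality} adapts these arguments. Lemma~\ref{lem:graphs} is a simple relative of Prze\'zdziecki's almost full embedding of graphs into abelian groups \cite{Prz}. I know of no earlier characterization of the large abelian categories for which fullness and exactness can be had together.

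Mitchell's construction cannot just be repeated along a chain of small subcategories, since the ring, and the module attached to a given object, would change at every step. Instead we construct exact functors indexed by the ordinals, only a set of which are non-zero on any one object. Their duals combine to give an exact presheaf $P$, which in general is not small. The main work is to show that morphisms can be recognized using the endomorphisms of $P$, and that all these endomorphisms can be built from just two natural transformations, together with maps acting separately at each ordinal. The set-theoretic hypothesis enters only after this.

Section~\ref{sect:review} recalls what we need about ind-objects and about set theory, and Section~\ref{sect:exhaustible} discusses the two necessary conditions. The presheaf $P$ is constructed in Section~\ref{sect:extend}. In Section~\ref{sect:recognize} we use it to recognize morphisms, and in Section~\ref{sect:two} we reduce its endomorphisms to two. Measurable cardinals are dealt with in Section~\ref{sect:measurable}, and the embedding theorem is proved in Section~\ref{sect:embedding}. Section~\ref{sect:applications} contains applications, and Section~\ref{sect:nonadditive} treats \Set-valued presheaves.

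\section{Review of relevant background}
\label{sect:review}

We work in G\"odel--Bernays set theory with global choice, and all categories have small hom-sets. Until the last section all functors are additive, and a {\em presheaf} on \B is a functor $\B\op\to\Ab$. A {\em full exact embedding} is a fully faithful exact functor. A {\em Serre subcategory} of an abelian category is a non-empty full subcategory closed under subobjects, quotients, and extensions.

For a small abelian category \C, write $\Ind\C$ for the category of left exact presheaves on \C. We use the following standard facts; see \cite{Herzog,Krause}.
\begin{enumerate}[(i)]
\item $\Ind\C$ is a Grothendieck category. The Yoneda embedding $\C\to\Ind\C$ is exact, and we treat it as an inclusion. The objects of \C are finitely presentable, and every object is a filtered colimit of them. An injective object of $\Ind\C$ is an exact presheaf.
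\item Each exact functor $\C\to\Ab$ extends to an exact colimit-preserving functor $\Ind\C\to\Ab$.
\item If \D is a Serre subcategory of \C, then $\Ind\D$ may be identified with the full subcategory of $\Ind\C$ consisting of the filtered colimits of objects of \D. It is closed under subobjects, quotients, extensions, and colimits, and it meets \C in \D. Under this identification, the restriction to \D of a presheaf $x\in\Ind\C$ is the largest subobject of $x$ lying in $\Ind\D$.
\end{enumerate}

We write (M) for the statement that the measurable cardinals do not form a proper class. Equivalently, there is an infinite cardinal $\mu$ such that every ultrafilter closed under intersections of $\mu$ sets is principal.

A {\em graph} is a set with a binary relation, and a class of graphs is {\em rigid} if the only homomorphisms between its members are identities. Every set carries the structure of a rigid graph \cite{VPH}. If (M) holds then there is a rigid proper class of graphs: this is the fact that Vop\v enka's principle implies the existence of arbitrarily large measurable cardinals \cite[Appendix]{AR}.

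\section{Exhaustible categories}
\label{sect:exhaustible}

We say that an abelian category is {\em exhaustible} if it satisfies the equivalent conditions of the next lemma. Notice that they are self-dual.

\begin{lemma}
For an abelian category \B, the following are equivalent:
\begin{enumerate}[(a)]
\item \B is well-powered, and for all $X$ and $Y$ there is only a set of equivalence classes of extensions of $X$ by $Y$;
\item each set of objects lies in an essentially small Serre subcategory.
\end{enumerate}
\end{lemma}

\proof
Assuming (a), start with a set of objects containing $0$, adjoin representatives for all subobjects, quotients, and extensions of its members, and repeat $\omega$ times. The result is a set, and its closure under isomorphism is a Serre subcategory. The converse holds since the subobjects and extensions in (a) lie in any Serre subcategory containing $X$ and $Y$.
\endproof

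A full exact embedding is injective on the subobjects of each object, and on equivalence classes of extensions. Thus we have:

\begin{proposition}\label{prop:necessary}
An abelian category with a full exact embedding into a module category is exhaustible.
\end{proposition}

\begin{example}\label{ex:exhaustible}~
\begin{enumerate}
\item A well-powered abelian category with enough projectives is exhaustible: if $W$ is the kernel of an epimorphism from a projective to $X$, then $\Ext^1(X,Y)$ is a quotient of $\Hom(W,Y)$.
\item So is a cocomplete abelian category with a generator $G$. Subobjects are detected by $\Hom(G,-)$, and the extensions of $X$ by $Y$ are all quotients of one copower of $G$.
\item Neither half of (a) implies the other. Freyd's category of abelian groups with a proper class of commuting operators is well-powered, but $\Ext^1(\Z,\Z)$ is a proper class \cite{Freyd-book,CN}. The abelianization of a triangulated category has enough projectives, but need not be well-powered \cite[Appendix~C]{Neeman}.
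\end{enumerate}
\end{example}

From now until the end of Section~\ref{sect:two} we fix an exhaustible category \B, which we may suppose to be skeletal. Well-ordering its objects, we can write \B as the union of an increasing chain of small Serre subcategories $\B_\alpha$, indexed by the ordinals, with $\B_0=0$ and with $\B_\delta=\bigcup_{\alpha<\delta}\B_\alpha$ whenever $\delta$ is a limit ordinal.

Put $\G_\gamma=\Ind\B_\gamma$; the union of the $\G_\gamma$ is the category of small left exact presheaves on \B. For $x\in\G_\gamma$ and $\alpha\le\gamma$, write $t_\alpha x$ for the largest subobject of $x$ lying in $\G_\alpha$. If $\delta$ is a limit ordinal, then $t_\delta x$ is the directed union of the $t_\alpha x$ with $\alpha<\delta$. An arbitrary left exact presheaf $Q$ on \B has a restriction $Q^\gamma\in\G_\gamma$ for each $\gamma$, and $t_\alpha Q^\gamma=Q^\alpha$.

\section{Extending exact functors}
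\label{sect:extend}

Call a left exact presheaf $Q$ on \B {\em locally injective} if each $Q^\gamma$ is injective in $\G_\gamma$.

\begin{lemma}\label{lem:extend}~
\begin{enumerate}[(a)]
\item If $Q'$ is left exact and $Q$ is locally injective, then each morphism $Q'^\alpha\to Q^\alpha$ extends to a natural transformation $Q'\to Q$.
\item Each injective object $I$ of $\G_\alpha$ is the restriction of an exact presheaf on \B.
\end{enumerate}
\end{lemma}

\proof
For (a) we extend by recursion. At a successor step $Q'^\gamma$ is a subobject of $Q'^{\gamma+1}$ and $Q^{\gamma+1}$ is injective; at a limit step we take the union.

For (b) we construct injective objects $I^\gamma\in\G_\gamma$ for $\gamma\ge\alpha$, with $I^\alpha=I$ and with $t_\beta I^\gamma=I^\beta$ for $\alpha\le\beta<\gamma$. Given the $I^\beta$ for $\beta<\gamma$, let $I'$ be their union, and let $I^\gamma$ be an injective hull of $I'$ in $\G_\gamma$. Then $t_\beta I^\gamma$ is an essential extension of $t_\beta I'=I^\beta$ in $\G_\beta$, and so is equal to it. The $I^\gamma$ are therefore the restrictions of a single presheaf, which is exact because each of them is.
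\endproof

\begin{proposition}\label{prop:U}
There are exact functors $U_\alpha:\B\to\Ab$, one for each ordinal $\alpha$, whose colimit-preserving extensions $V_\alpha:\G_\gamma\to\Ab$ have the following property: an object $x$ of $\G_{\alpha+1}$ satisfies $V_\alpha x=0$ if and only if it lies in $\G_\alpha$.
\end{proposition}

\proof
We apply the lemma to $\A=\B\op$, filtered by the $\A_\alpha=\B_\alpha\op$. In $\Ind\A_{\alpha+1}$, let $I$ be an injective hull of the direct sum of the objects $X/t_\alpha X$ with $X\in\A_{\alpha+1}$. Since $\Ind\A_\alpha$ is closed under extensions, $t_\alpha$ vanishes on each summand, and so $t_\alpha I=0$. Extend $I$ to an exact presheaf on \A; that is, to an exact functor $U_\alpha:\B\to\Ab$. It vanishes on $\B_\alpha$, so $V_\alpha$ vanishes on $\G_\alpha$.

The canonical map $X\to I$ has kernel $t_\alpha X$, and corresponds to an element $u_X\in U_\alpha X$. It follows that if $g:X\to X'$ in $\B_{\alpha+1}$ satisfies $(U_\alpha g)u_X=0$, then the image of $g$ lies in $\B_\alpha$.

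Suppose now that $x\in\G_{\alpha+1}$ has $V_\alpha x=0$, and consider a map $X\to x$ with $X\in\B_{\alpha+1}$. Writing $x$ as a filtered colimit of objects of $\B_{\alpha+1}$, we see that this map factorizes through some $g:X\to X'$ with $(U_\alpha g)u_X=0$. Thus its image lies in $\G_\alpha$. Since $x$ is the sum of all such images, $x\in\G_\alpha$.
\endproof

For $x\in\G_\gamma$, write $Vx$ for the family $(V_\alpha x)_{\alpha<\gamma}$. If $x\ne0$, then the least $\alpha$ with $t_\alpha x\neq0$ is a successor $\beta+1$, and then $V_\beta x\ne0$. So the exact functor $V$ is faithful.

Given a family $K=(K_\alpha)$ of injective abelian groups, define an exact presheaf on \B by
$$P_K(X)=\prod_\alpha\Hom(U_\alpha X,K_\alpha).$$
This makes sense because $U_\alpha X=0$ as soon as $X\in\B_\alpha$. For $x\in\G_\gamma$ there is a natural isomorphism
\begin{equation}\label{eq:rep}
\G_\gamma(x,P_K^\gamma)\cong\prod_{\alpha<\gamma}\Hom(V_\alpha x,K_\alpha),
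\end{equation}
since the two sides agree on $\B_\gamma$ and send filtered colimits to limits. Thus a map $j:x\to P_K^\gamma$ is given by {\em components} $j_\alpha:V_\alpha x\to K_\alpha$. The right hand side of \eqref{eq:rep} is exact in $x$, so $P_K$ is locally injective.

A family of homomorphisms $K_\alpha\to L_\alpha$ induces a natural transformation $P_K\to P_L$, and we call such transformations {\em diagonal}. A family $\psi:Vy\to Vx$ of homomorphisms $\psi_\alpha:V_\alpha y\to V_\alpha x$ acts on the other side: for $j:x\to P_K^\gamma$, we write $\psi^*j:y\to P_K^\gamma$ for the map with components $j_\alpha\psi_\alpha$. Clearly $\psi^*$ commutes with every diagonal transformation.

We now make a particular choice of $K$. Let $\mu_\alpha$ be an infinite cardinal with $|U_\alpha X|\le\mu_\alpha$ for all $X\in\B_{\alpha+1}$, and let $K_\alpha$ be the direct sum of $\mu_\alpha^+$ copies of $\Q\oplus\Q/\Z$. This is an injective cogenerator of \Ab, in which every group of cardinality at most $\mu_\alpha^+$ embeds. Put $P=P_K$. By \eqref{eq:rep}, each $P^\gamma$ is an injective cogenerator of $\G_\gamma$.

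\section{Recognizing morphisms}
\label{sect:recognize}

In this section we fix $\gamma$, and write $P$ for $P^\gamma$. Given $Y\in\B_\gamma$ and $x\in\G_\gamma$, we say that $\psi:VY\to Vx$ is {\em admissible} if
$$\psi^*(gj)=g(\psi^*j)$$
for every $j:x\to P$ and every endomorphism $g$ of $P$. We shall prove that only the families $Vf$ are admissible. If $x$ could be embedded in $P$, this would be Mitchell's argument. But the low components of $P$ have a size fixed in advance, while $x$ may be arbitrarily large, and so we have to work through the components one at a time.

\begin{lemma}\label{lem:admissible}
Every $Vf$ is admissible, and admissible families are closed under differences, and under composition on either side with families of the form $Vf$. If $\psi:VY\to Vx$ is admissible and $j:x\to P$, then:
\begin{enumerate}[(a)]
\item if $\psi$ lands in $Vx'$ for a subobject $x'$ of $x$, then it is admissible as a family $VY\to Vx'$;
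\item $\psi^*j$ factorizes through $\im j$;
\item if $\psi^*j=0$ then $\psi$ lands in $V(\ker j)$.
\end{enumerate}
\end{lemma}

\proof
The first assertions are immediate, and (a) holds because every map $x'\to P$ extends to $x$. Any $g$ with $gj=0$ has $g(\psi^*j)=0$, and this gives (b), since $P$ cogenerates $P/\im j$. As for (c), every map $x\to P$ vanishing on $\ker j$ has the form $gj$, and so is killed by $\psi^*$. Since the $K_\alpha$ are cogenerators, it follows by \eqref{eq:rep} that the composite $VY\to Vx\to V(x/\ker j)$ is zero.
\endproof

\begin{lemma}\label{lem:level}
If $\psi:VY\to Vx$ is admissible and $\psi_\beta=0$ for all $\beta\ge\alpha$, then $\psi$ lands in $V(t_\alpha x)$.
\end{lemma}

\proof
Suppose that some $w$ in the image of some $\psi_\nu$ does not lie in $V_\nu(t_\alpha x)$. Since $V_\nu$ preserves directed unions, there is a $\beta\ge\alpha$ for which $w$ lies in $V_\nu(t_{\beta+1}x)$ but not in $V_\nu(t_\beta x)$. Moreover $w\in V_\nu x_1$ for some subobject $x_1$ of $x$ which is a quotient of an object of $\B_{\beta+1}$.

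Now $|V_\beta x_1|\le\mu_\beta$, so there is a homomorphism $j_\beta:V_\beta x\to K_\beta$ which is injective on $V_\beta x_1$. Let $j:x\to P$ have this as its only non-zero component. Then $\psi^*j=0$, so $w\in V_\nu(\ker j)$ by Lemma~\ref{lem:admissible}(c). By exactness $w\in V_\nu x_2$, where $x_2=x_1\cap\ker j$.

On $V_\beta x_2$ the homomorphism $j_\beta$ is both zero and injective. Thus $V_\beta x_2=0$, and $x_2\in\G_\beta$ by Proposition~\ref{prop:U}. This puts $w$ in $V_\nu(t_\beta x)$, which is a contradiction.
\endproof

\begin{proposition}\label{prop:recognize}
Every admissible $\psi:VY\to Vx$ is $Vf$ for some $f:Y\to x$.
\end{proposition}

\proof
We prove by induction on $\alpha\le\gamma$, for all $Y$ and $x$ at once, that this is so whenever $\psi_\beta=0$ for all $\beta\ge\alpha$. The case $\alpha=0$ is trivial, and the case $\alpha=\gamma$ is the proposition. By Lemmas~\ref{lem:level} and~\ref{lem:admissible}(a) we may suppose that $x\in\G_\alpha$.

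{\bf Case 1: $\alpha$ is a limit ordinal.}
Choose $j:x\to P$ in such a way that $j_\nu\psi_\nu\ne0$ whenever $\psi_\nu\neq0$. The map $\psi^*j$ factorizes through $\im j$, which is the directed union of the $j(t_\beta x)$ with $\beta<\alpha$. Since $Y$ is finitely presentable, $\psi^*j$ factorizes through one of these, and so through an object of $\G_\beta$. Its components $j_\nu\psi_\nu$ therefore vanish for $\nu\ge\beta$. Hence so do the $\psi_\nu$, and the inductive hypothesis applies.

{\bf Case 2: $\alpha=\beta+1$.}
We first show that $|\im\psi_\beta|\le\mu_\beta$. For any $j:x\to P$, the map $\psi^*j$ factorizes through the object $\im j$ of $\G_{\beta+1}$, and so through an object of $\B_{\beta+1}$. Thus the image of $j_\beta\psi_\beta$ has cardinality at most $\mu_\beta$. If $\im\psi_\beta$ were larger, we could choose $j_\beta$ to be injective on a subgroup of $\im\psi_\beta$ of cardinality $\mu_\beta^+$, and this is impossible.

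It follows that $\im\psi_\beta\subseteq V_\beta x_0$, for a subobject $x_0$ of $x$ which is a quotient of a direct sum of at most $\mu_\beta$ objects of $\B_{\beta+1}$. In particular $|V_\beta x_0|\le\mu_\beta$. The composite $VY\to Vx\to V(x/x_0)$ is admissible, and its components vanish from $\beta$ onwards, so by Lemma~\ref{lem:level} it lands in $V(t_\beta(x/x_0))$. Thus $\psi$ lands in $Vx_1$, where $x_1$ is the inverse image of $t_\beta(x/x_0)$; and $V_\beta x_1=V_\beta x_0$. Replacing $x$ by $x_1$, we may suppose that $|V_\beta x|\le\mu_\beta$.

Choose now $j:x\to P$ with $j_\beta$ injective, and pull back the epimorphism $x\to\im j$ along $\psi^*j:Y\to\im j$. The pullback is a filtered colimit of objects of $\B_\gamma$, and one of these already maps onto $Y$. So there are an epimorphism $e:Y'\to Y$ in $\B_\gamma$ and a map $f':Y'\to x$ with $jf'=(\psi^*j)e$. Taking $\beta$-components and cancelling $j_\beta$, we get $V_\beta f'=\psi_\beta.V_\beta e$.

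The admissible family $\psi.Ve-Vf'$ therefore vanishes from $\beta$ onwards, and so is $Vf''$ for some $f'':Y'\to x$. Thus $\psi.Ve=V(f'+f'')$. Since $V$ is faithful, $f'+f''$ vanishes on the kernel of $e$, and so has the form $fe$. Cancelling the epimorphism $Ve$ gives $\psi=Vf$.
\endproof

\section{Two natural transformations suffice}
\label{sect:two}

As $\gamma$ varies, Proposition~\ref{prop:recognize} involves a proper class of endomorphisms $g$. The next result shows that, apart from diagonal transformations, two will do.

\begin{proposition}\label{prop:two}
There are families $L$ and $N$ of injective abelian groups, and natural transformations $m:P\to P_L$ and $s:P_N\to P$, such that every endomorphism of every $P^\gamma$ is the restriction of $sdm$ for some diagonal $d:P_L\to P_N$.
\end{proposition}

\proof
Write $P_{L,\alpha}$ for the factor $\Hom(U_\alpha-,L_\alpha)$ of $P_L$. It is locally injective, and vanishes on $\B_\alpha$.

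Let $L_\alpha$ be an injective group containing $V_\alpha(P^{\alpha+1})$. By \eqref{eq:rep}, the inclusion corresponds to a map $m_\alpha:P^{\alpha+1}\to P_{L,\alpha}^{\alpha+1}$. Its kernel is killed by $V_\alpha$, and so is contained in $P^\alpha$. Extend $m_\alpha$ to a natural transformation $P\to P_{L,\alpha}$, using Lemma~\ref{lem:extend}(a), and let $m:P\to P_L$ have these as its components.

Let $T_\alpha$ be the set of endomorphisms of $P^{\alpha+1}$ which vanish on $P^\alpha$. Since $P^{\alpha+1}$ is injective, each $h\in T_\alpha$ can be written as $h'm_\alpha$. Let $N_\alpha$ be the product of $T_\alpha$ copies of $L_\alpha$, so that $P_{N,\alpha}$ is the product of $T_\alpha$ copies of $P_{L,\alpha}$. Write $i_h:P_{L,\alpha}\to P_{N,\alpha}$ for the inclusion of the copy indexed by $h$; it is induced by a homomorphism $L_\alpha\to N_\alpha$. The maps $h'$ define a map on the direct sum of these copies, which by injectivity extends to the product. This gives $s_\alpha:P_{N,\alpha}^{\alpha+1}\to P^{\alpha+1}$ with
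\begin{equation}\label{eq:s}
s_\alpha i_h m_\alpha=h\qquad\text{for all }h\in T_\alpha.
\end{equation}

We define the restrictions $s^\alpha:P_N^\alpha\to P^\alpha$ of $s$ by recursion, taking unions at limit ordinals. The object $P_N^{\alpha+1}$ is the direct sum of $(\prod_{\beta<\alpha}P_{N,\beta})^{\alpha+1}$ and $P_{N,\alpha}^{\alpha+1}$, and the first summand contains $P_N^\alpha$. We take $s^{\alpha+1}$ to be any extension of $s^\alpha$ on the first summand, and to be $s_\alpha$ on the second.

Suppose now that $g$ is an endomorphism of $P^\gamma$. We choose elements $h_\alpha\in T_\alpha$ for $\alpha<\gamma$ by recursion. Write $d_\alpha$ for the diagonal transformation whose $\beta$-th factor is $i_{h_\beta}$ if $\beta<\alpha$, and is zero otherwise. We arrange that $sd_\alpha m$ agrees with $g$ on $\B_\alpha$. Given this for $\alpha$, let $h_\alpha$ be the restriction of $g-sd_\alpha m$ to $\B_{\alpha+1}$; it lies in $T_\alpha$. Then by \eqref{eq:s} we have
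$$sd_{\alpha+1}m=sd_\alpha m+h_\alpha=g$$
on $\B_{\alpha+1}$. If $\delta$ is a limit ordinal, then $d_\delta$ agrees with $d_\alpha$ on $\B_\alpha$ for each $\alpha<\delta$, so that $sd_\delta m$ agrees with $g$ on $\B_\delta$. Finally we take $d=d_\gamma$.
\endproof

\begin{corollary}\label{cor:two}
Let $X,Y\in\B$, and let $\psi$ be a family of homomorphisms $U_\alpha Y\to U_\alpha X$. If $\psi^*$ commutes with $m$ and with $s$, then there is an $f:Y\to X$ with $\psi_\alpha=U_\alpha f$ for all $\alpha$.
\end{corollary}

\proof
Choose $\gamma$ with $X,Y\in\B_\gamma$. Since $\psi^*$ also commutes with diagonal transformations, it commutes with every endomorphism of $P^\gamma$. So $\psi$ is admissible, and Proposition~\ref{prop:recognize} applies.
\endproof

\section{Measurable cardinals}
\label{sect:measurable}

So far we have not used (M). That some such hypothesis is needed can already be seen from the exhaustible category $\Ab\op$:

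\begin{proposition}\label{prop:converse}
If there is a fully faithful functor $G$ from $\Ab\op$ to a module category, then {\rm(M)} holds.
\end{proposition}

\proof
Suppose that $\kappa>|G\Z|$ is measurable, and fix a $\kappa$-complete non-principal ultrafilter on $\kappa$. Let $X$ be free abelian of rank $\kappa$, with basis $e_i:\Z\to X$. For $v\in GX$, the element $(Ge_i)v$ of $G\Z$ has the same value $\phi(v)$ for almost all $i$. This defines a module homomorphism $\phi:GX\to G\Z$, which must be $Gf$ for some $f:\Z\to X$.

Let $g:X\to\Z$ send the finitely many basis elements occurring in $f(1)$ to $0$, and all the others to $1$. Then $\phi.Gg=G(gf)=0$. But $ge_i=1$ for almost all $i$, so $\phi.Gg$ is also the identity. Thus $G\Z=0$, which is absurd. So no measurable cardinal exceeds $|G\Z|$.
\endproof

\begin{proposition}\label{prop:duality}
If {\rm(M)} holds, then there is an injective cogenerator $J$ of \Ab for which $\Hom(-,J)$ is a fully faithful functor from $\Ab\op$ to the category of $\End(J)$-modules.
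\end{proposition}

\proof
Take $\mu$ as in Section~\ref{sect:review}, and let $J$ be the direct sum of $\mu$ copies of $\Q\oplus\Q/\Z$. It is enough to show that every $\End(J)$-linear $\lambda:\Hom(X,J)\to J$ is evaluation at an element of $X$, necessarily unique. For then, given a linear $\phi:\Hom(X,J)\to\Hom(Y,J)$, we apply this to $f\mapsto\phi(f)(y)$ for each $y\in Y$, and get a homomorphism $Y\to X$ inducing $\phi$.

We begin with two observations. First, $\lambda(f)\in\im f$, since any endomorphism of $J$ which kills $f$ also kills $\lambda(f)$. Secondly:
\begin{enumerate}
\item[($*$)] Suppose given at most $\mu$ homomorphisms $f_k:X\to J$, all but finitely many of which vanish at any given element. Then all but finitely many of the $\lambda(f_k)$ are zero, and their sum is $\lambda(\sum_k f_k)$.
\end{enumerate}
Indeed the $f_k$ form a single homomorphism from $X$ to the direct sum of $\mu$ copies of $J$. This sum is isomorphic to $J$, so $\lambda$ commutes with its projections and with the summation map.

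Embed $X$ in a divisible group $E$. If $g\mapsto\lambda(g|_X)$ is evaluation at an element of $E$, then this element is killed by every $g$ vanishing on $X$, so it lies in $X$; and $\lambda$ is evaluation at it, since $J$ is injective. We may therefore suppose that $X=\bigoplus_{i\in I}D_i$ with each $D_i$ countable. For $S\subseteq I$, write $e_S:X\to X$ for the projection onto the summands in $S$.

Embed each $D_i$ in $J$, and let $p_i:X\to D_i\subseteq J$ be the projection. Then $\lambda(p_i)\in D_i$. Only finitely many of these elements are non-zero, as we see by applying ($*$) to countable subfamilies. Subtracting from $\lambda$ the evaluation at their sum, we may suppose that every $\lambda(p_i)$ is zero. We must show that $\lambda(f)=0$ for every $f$.

Call $S\subseteq I$ {\em null} if $\lambda(fe_T)=0$ for all $T\subseteq S$. Singletons are null, since $fe_{\{i\}}$ factorizes through $p_i$. By ($*$), a union of at most $\mu$ null sets is null, and there is no infinite family of disjoint non-null sets. So if $I$ were not null, there would be a non-null $S$ which cannot be split into two non-null parts. The non-null subsets of $S$ would then form a non-principal ultrafilter closed under intersections of $\mu$ sets. There is no such ultrafilter, so $I$ is null.
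\endproof

We shall also need to turn rigid graphs into rigid modules. For a graph $\Gamma$ and an abelian group $M$, let $M[\Gamma]$ be the direct sum of copies of $M$ indexed by the sequences $\sigma:\omega\to\Gamma$. We write $a\cdot\sigma$ for the element $a$ in the copy indexed by $\sigma$. Each function $u:\omega\to\omega$ gives an operator $\hat u$ on $M[\Gamma]$, with $\hat u(a\cdot\sigma)=a\cdot\sigma u$. There is a further operator $\varepsilon$, which fixes $a\cdot\sigma$ if $(\sigma_0,\sigma_1)$ is an edge, and kills it otherwise.

\begin{lemma}\label{lem:graphs}
Let $\Gamma$ and $\Gamma'$ be infinite members of a rigid class, and let $\Psi:M[\Gamma]\to M'[\Gamma']$ be a homomorphism commuting with $\varepsilon$ and with every $\hat u$. If $\Gamma\neq\Gamma'$ then $\Psi=0$. If $\Gamma=\Gamma'$ then $\Psi(a\cdot\sigma)=\psi(a)\cdot\sigma$ for some homomorphism $\psi:M\to M'$.
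\end{lemma}

\proof
Fix $a\in M$, and let $r(\sigma)$ be the number of non-zero terms in $\Psi(a\cdot\sigma)$. Then $r(\sigma u)\le r(\sigma)$. Any countably many sequences have the form $\sigma u_k$ for a single injective $\sigma$. So $r(\sigma)$ is bounded, and attains its maximum $r$ at an injective sequence, whose image we call $C_0$.

Let $C$ be a countable subset of $\Gamma$ containing $C_0$, and let $\tau:\omega\to C$ be a bijection. Then $r(\tau)=r$, so there are distinct functions $f_1^C,\dots,f_r^C:C\to\Gamma'$ and non-zero elements $b_1,\dots,b_r$ of $M'$ for which the equation
$$\Psi(a\cdot\sigma)=\sum_{i=1}^r b_i\cdot f_i^C\sigma$$
holds when $\sigma=\tau$. It then holds for all $\sigma:\omega\to C$, since these have the form $\tau u$. In particular the restrictions of the $f_i^C$ to $C_0$ remain distinct, and after renumbering they are the $f_i^{C_0}$, with the same coefficients $b_i$. With this numbering $f_i^{C'}$ extends $f_i^C$ whenever $C\subseteq C'$. So there are functions $f_i:\Gamma\to\Gamma'$ with $\Psi(a\cdot\sigma)=\sum_ib_i\cdot f_i\sigma$ for all $\sigma$.

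Given an edge of $\Gamma$, choose a $\sigma$ which begins with this edge and whose image contains $C_0$. The $f_i\sigma$ are distinct, and $\varepsilon$ fixes $\Psi(a\cdot\sigma)$, so each $f_i\sigma$ begins with an edge. Thus the $f_i$ are homomorphisms. By rigidity, either $r=0$, or $\Gamma=\Gamma'$, $r=1$, and $f_1$ is the identity. The result follows.
\endproof

\section{The embedding theorem}
\label{sect:embedding}

The choice of ring is immaterial, by the following result. It belongs to the theory of modules with distinguished submodules \cite{Corner,GT}, and does not need (M). We include the short proof.

\begin{proposition}\label{prop:two-generators}
For every ring $R$, there is a full exact embedding of the category of $R$-modules into the category of modules over the free ring on two generators.
\end{proposition}

\proof
We proceed in three steps. In each we tensor with a non-zero free abelian group, and equip the result with operators. These are chosen so that the homomorphisms commuting with them are precisely the $\phi\ot1$, where $\phi$ commutes with the previous operators.

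First choose an infinite rigid graph $\Gamma$ and a surjection $\rho:\Gamma\to R$. For an $R$-module $M$, equip $M[\Gamma]$ with $\varepsilon$, the $\hat u$, and the operator $a\cdot\sigma\mapsto\rho(\sigma_0)a\cdot\sigma$. By Lemma~\ref{lem:graphs} this reduces us to a group $M$ with continuum many operators $r_c$.

Next choose infinite sets $A_c\subseteq\omega$ with pairwise finite intersections. Let $F\subseteq\Z^\omega$ be the free group whose basis consists of the characteristic functions $1_{\{n\}}$ and $1_{A_c}$. The evident map $M\ot F\to M^\omega$ is injective. Equip $M\ot F$ with the operators $a\ot v\mapsto v(n)a\ot1_{\{0\}}$, one for each $n$. A homomorphism commuting with these acts by the same $\phi$ on each coordinate, and so is $\phi\ot1$. Add one more operator, which kills each $a\ot1_{\{n\}}$ and sends $a\ot1_{A_c}$ to $r_ca\ot1_{\{0\}}$. This reduces us to countably many operators $r_1,r_2,\dots$, and we put $r_0=0$.

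Finally equip $M[t]=M\ot\Z[t]$ with the operators $p$ and $q$, where $p$ kills constants and
$$p(at^{n+1})=at^n,\qquad q(at^n)=at^{n+1}+(r_na)t^n.$$
A homomorphism $\Phi$ commuting with $p$ has the form $\Phi(at^n)=\sum_{k\le n}\phi_k(a)t^{n-k}$. If it commutes with $q$, then comparing constant terms gives $\phi_{n+1}=-\phi_nr_n$, so that $\phi_k=0$ for all $k\ge1$. Thus $\Phi=\phi_0\ot1$, and $\phi_0$ commutes with each $r_n$.
\endproof

All the pieces of the main result are now in place:

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[(a)]
\item the measurable cardinals do not form a proper class;
\item every well-powered abelian category with small groups $\Ext^1$ has a full exact embedding into the category of modules over the free ring on two generators;
\item every such category has a full exact embedding into some module category.
\end{enumerate}
\end{theorem}

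\proof
Proposition~\ref{prop:two-generators} shows that (b) and (c) are equivalent, and Proposition~\ref{prop:converse} that (c) implies (a). Suppose then that (a) holds and that \A is exhaustible. Apply Sections~\ref{sect:extend} to~\ref{sect:two} to $\B=\A\op$, so that presheaves on \B are functors $\A\to\Ab$. Let $J$ be as in Proposition~\ref{prop:duality}.

A rigid proper class contains graphs of arbitrarily large cardinality. So we may choose distinct infinite members $\Gamma_\alpha$ of such a class, large enough that $K_\alpha$, $L_\alpha$, and $N_\alpha$ all embed in the power $C_\alpha=J^{\Gamma_\alpha^\omega}$. Being injective, they are then direct summands of it. Thus $P$, $P_L$, and $P_N$ are retracts of $P_C$ by means of diagonal transformations. Composing with these, we turn $m$ and $s$ into endomorphisms $\bar m$ and $\bar s$ of $P_C$, from which $m$ and $s$ can be recovered by composing with diagonal transformations again.

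The functor $P_C$ is exact and faithful, and
$$P_C(X)\cong\Hom(DX,J),\qquad\text{where}\qquad DX=\bigoplus_\alpha(U_\alpha X)[\Gamma_\alpha].$$
Consider the following {\em set} of natural endomorphisms of $P_C$:
\begin{enumerate}[(i)]
\item composition with the endomorphisms of $J$;
\item composition with the operators $\varepsilon$ and $\hat u$, acting on all summands of $DX$ at once;
\item the transformations $\bar m$ and $\bar s$.
\end{enumerate}
These make each $P_C(X)$ a module over the free ring $R$ on this set. So $P_C$ lifts to a faithful exact functor from \A to the category of $R$-modules, and it remains to show that this is full.

Let $\phi:P_C(X)\to P_C(Y)$ be $R$-linear. Since it commutes with (i), it is induced by a unique $\Psi:DY\to DX$, by Proposition~\ref{prop:duality}. Since it commutes with (ii), $\Psi$ commutes with $\varepsilon$ and the $\hat u$. Apply Lemma~\ref{lem:graphs} to the components $(U_\alpha Y)[\Gamma_\alpha]\to(U_\beta X)[\Gamma_\beta]$ of $\Psi$. They vanish when $\alpha\neq\beta$, and when $\alpha=\beta$ they are induced by homomorphisms $\psi_\alpha:U_\alpha Y\to U_\alpha X$. In other words $\phi=\psi^*$.

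Now $\psi^*$ commutes with (iii) and with all diagonal transformations, and hence with $m$ and $s$. By Corollary~\ref{cor:two}, the family $\psi$ comes from a morphism $f:Y\to X$ in \B; that is, from a morphism $X\to Y$ in \A. Then $\phi=P_C(f)$, as required.
\endproof

Together with Proposition~\ref{prop:necessary}, this gives:

\begin{corollary}\label{cor:main}
Suppose that {\rm(M)} holds. An abelian category has a full exact embedding into a module category if and only if it is well-powered and its groups $\Ext^1$ are small.
\end{corollary}

\begin{remark}
When (M) fails, some exhaustible categories embed and others do not. We have not characterized those which do.
\end{remark}

\section{Small presheaves and condensed groups}
\label{sect:applications}

Let \K be an additive category with kernels, and let \PK be the category of small presheaves on \K; that is, of small colimits of representables. By \cite[Section~4]{DL}, \PK has finite limits, and these are formed pointwise, as are its colimits. So \PK is abelian. Say that two morphisms of \K with the same codomain are {\em equivalent} if each factorizes through the other.

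\begin{corollary}
Suppose that {\rm(M)} holds. Then \PK has a full exact embedding into a module category if and only if, for each $A\in\K$, the morphisms with codomain $A$ fall into a set of equivalence classes.
\end{corollary}

\proof
Each small presheaf is a quotient of a direct sum of representables, so \PK has enough projectives. By Example~\ref{ex:exhaustible} and Corollary~\ref{cor:main}, it therefore suffices to show that the condition holds just when \PK is well-powered.

Two morphisms into $A$ are equivalent precisely when they generate the same subfunctor of $\K(-,A)$, so the condition is necessary. If it holds, then each representable has only a set of subfunctors, since every subfunctor is a union of ones generated by single morphisms. The same is then true of a direct sum of representables, whose subfunctors are determined by their intersections with the finite subsums. Hence it is true of any quotient of such a sum.
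\endproof

For example the condition holds when \K is the opposite of the category of vector spaces over a field. In this case \PK is the category of accessible additive functors from vector spaces to \Ab.

\begin{corollary}
The category of condensed abelian groups has a full exact embedding into a module category if and only if {\rm(M)} holds.
\end{corollary}

\proof
This category is abelian with enough projectives, and contains the compact Hausdorff abelian groups as a full subcategory \cite[Lectures I and II]{Scholze}. By Pontryagin duality it contains $\Ab\op$, so the ``only if'' part follows from Proposition~\ref{prop:converse}.

For the converse we check that it is well-powered, and it is enough to do so for condensed sets. Each of these is a quotient of a coproduct of compact Hausdorff spaces. Since surjections of such spaces are covers, a subobject of a compact Hausdorff space is determined by the closed subsets which it contains.
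\endproof

\section{The non-additive case}
\label{sect:nonadditive}

In this last section functors need not be additive, and presheaves take values in \Set. We first justify the claim made in the introduction about \PK. It was proved in \cite{AR-nice} for categories \K with copowers and finite intersections.

\begin{proposition}
\PK is an elementary topos if and only if \K is essentially small.
\end{proposition}

\proof
Suppose that \PK is a topos, with subobject classifier $\Omega$. Then it is well-powered. Its finite limits and its colimits are formed pointwise, and hence so are its images. Since $\Omega$ is small, there is a set of elements $w_i\in\Omega(B_i)$ of which every element of $\Omega$ is a restriction. Each $B_i$ has only a set of principal sieves; choose a generator for each, and let \C be the set of domains of all these generators.

Given $A\in\K$, let $S$ be the sieve of all morphisms into $A$ which factorize through an object of \C. It is the image of a map from a small coproduct of representables, so it lies in \PK, and is classified by some $\chi\in\Omega(A)$. Write $\chi=w_ig$, where $g:A\to B_i$. The sieve generated by $g$ has a generator $h:C\to B_i$ with $C\in\C$, so that $g=hu$ and $h=gv$ for some $u$ and $v$. Now $v\in S$, so $\chi v$ is true, and therefore so is
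$$\chi=w_ihu=w_igvu=\chi vu.$$
Thus $1_A\in S$, and $A$ is a retract of an object of \C. Up to isomorphism there is only a set of such retracts. The converse is clear.
\endproof

The non-additive form of the Freyd--Mitchell theorem is Barr's full embedding of a small regular category into a presheaf category \cite{Barr}. One might hope that it extends to large categories in the manner of Theorem~\ref{thm:main}. But the pseudotopological spaces form a well-powered regular category, with only a set of structures on each set, in which \Top is a full subcategory closed under limits \cite{Wyler}. By the following result it has no such embedding, whether or not (M) holds.

\begin{proposition}
If \C is small, then no finite-limit-preserving functor $F:\Top\to[\C\op,\Set]$ is conservative.
\end{proposition}

\proof
Let $A$ be $\omega$ with the indiscrete topology, and let $\theta$ be an infinite cardinal greater than $|(FA)C|$ for every $C\in\C$. Let $X$ consist of the finite subsets $i$ of $\theta$, as isolated points, together with a point $\infty$ whose basic neighbourhoods are the sets $\{\infty\}\cup\{i:i\supseteq i_0\}$. Write $X_d$ for the same set with the discrete topology.

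For $\alpha<\theta$, define $g_\alpha:X\to A$ by $g_\alpha(i)=|i\cap\alpha|$ and $g_\alpha(\infty)=0$. If $\alpha<\beta$, then $g_\alpha$ and $g_\beta$ differ at every $i$ containing $\alpha$. So their equalizer is discrete, and factorizes through the monomorphism $X_d\to X$.

Given $\xi\in(FX)C$, two of the elements $(Fg_\alpha)\xi$ must coincide. Since $F$ preserves equalizers, $\xi$ then comes from $(FX_d)C$. Thus $FX_d\to FX$ is invertible, although $X$ is not discrete.
\endproof

\bibliographystyle{plain}

\begin{thebibliography}{10}

\bibitem{ABCPR}
J.~Ad\'amek, A.~Brooke-Taylor, T.~Campion, L.~Positselski, and J.~Rosick\'y.
\newblock Colimit-dense subcategories.
\newblock {\em Comment. Math. Univ. Carolin.}, 60(4):447--462, 2019.

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y.
\newblock {\em Locally presentable and accessible categories}.
\newblock Cambridge University Press, Cambridge, 1994.

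\bibitem{AR-nice}
J.~Ad\'amek and J.~Rosick\'y.
\newblock How nice are free completions of categories?
\newblock {\em Topology Appl.}, 273:106972, 2020.

\bibitem{Barr}
M.~Barr.
\newblock Exact categories.
\newblock In {\em Exact categories and categories of sheaves}, Lecture Notes in Mathematics, Vol. 236. Springer, Berlin, 1971.

\bibitem{CN}
C.~Casacuberta and A.~Neeman.
\newblock Brown representability does not come for free.
\newblock {\em Math. Res. Lett.}, 16(1):1--5, 2009.

\bibitem{CL}
B.~Chorny and G.~Leoncini.
\newblock On the enriched approximate completeness.
\newblock Preprint, arXiv:2610.33543, 2026.

\bibitem{Corner}
A.~L.~S. Corner.
\newblock Endomorphism algebras of large modules with distinguished submodules.
\newblock {\em J. Algebra}, 11:155--185, 1969.

\bibitem{DL}
B.~J. Day and S.~Lack.
\newblock Limits of small functors.
\newblock {\em J. Pure Appl. Algebra}, 210(3):651--663, 2007.

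\bibitem{Freyd-book}
P.~Freyd.
\newblock {\em Abelian categories}.
\newblock Harper \& Row, New York, 1964.

\bibitem{Freyd-concrete}
P.~Freyd.
\newblock Concreteness.
\newblock {\em J. Pure Appl. Algebra}, 3:171--191, 1973.

\bibitem{GT}
R.~G\"obel and J.~Trlifaj.
\newblock {\em Approximations and endomorphism algebras of modules}.
\newblock De Gruyter, Berlin, second edition, 2012.

\bibitem{Herzog}
I.~Herzog.
\newblock The Ziegler spectrum of a locally coherent Grothendieck category.
\newblock {\em Proc. London Math. Soc.}, 74(3):503--558, 1997.

\bibitem{Isbell}
J.~R. Isbell.
\newblock Adequate subcategories.
\newblock {\em Illinois J. Math.}, 4:541--552, 1960.

\bibitem{Krause}
H.~Krause.
\newblock The spectrum of a locally coherent category.
\newblock {\em J. Pure Appl. Algebra}, 114(3):259--271, 1997.

\bibitem{Mitchell}
B.~Mitchell.
\newblock The full imbedding theorem.
\newblock {\em Amer. J. Math.}, 86:619--637, 1964.

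\bibitem{Neeman}
A.~Neeman.
\newblock {\em Triangulated categories}.
\newblock Princeton University Press, Princeton, 2001.

\bibitem{Prz}
A.~J. Prze\'zdziecki.
\newblock An almost full embedding of the category of graphs into the category of abelian groups.
\newblock {\em Adv. Math.}, 257:527--545, 2014.

\bibitem{PT}
A.~Pultr and V.~Trnkov\'a.
\newblock {\em Combinatorial, algebraic and topological representations of groups, semigroups and categories}.
\newblock North-Holland, Amsterdam, 1980.

\bibitem{Scholze}
P.~Scholze.
\newblock {\em Lectures on condensed mathematics}.
\newblock Notes on joint work with D.~Clausen, Bonn, 2019.

\bibitem{VPH}
P.~Vop\v enka, A.~Pultr, and Z.~Hedrl\'\i n.
\newblock A rigid relation exists on any set.
\newblock {\em Comment. Math. Univ. Carolin.}, 6:149--155, 1965.

\bibitem{Wyler}
O.~Wyler.
\newblock {\em Lecture notes on topoi and quasitopoi}.
\newblock World Scientific, Singapore, 1991.

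\end{thebibliography}

\end{document}
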